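# Collapse of the masses in disordered systems: the low temperature Random Field Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in the exponentially clustering phase of the random field Ising model, in three dimensions as in any other, all the moments of the connected correlation function decay at low temperature with the same mass, up to a relative correction at most linear in $T$. The result holds in infinite volume. It extends up to the zero temperature boundary of this phase, provided that $T$ is small compared with the inverse correlation volume. In this regime it establishes the bound state and the maximal violation of self-averaging that Parisi and Sourlas inferred from simulations of finite samples at $T=0$. It also implies that the ratio of the typical to the average correlation length vanishes at least linearly with $T$.

---

The random field Ising model (RFIM) is the best known case in which the perturbative renormalization group fails. To all orders it predicts dimensional reduction [1], hence no ordered phase in three dimensions, and this has been proven wrong [2]. Several mechanisms have been proposed [3,4]. One of them is that the attraction between replicas, generated by the average over the disorder, binds them [3].

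Parisi and Sourlas [5] found numerical evidence for such a bound state. They computed three dimensional ground states and measured the moments $k=1,2,3$ of the influence of a boundary. Near the critical point the three moments decayed with the same mass, whereas perturbation theory gives a mass proportional to $k$. A weaker effect was later seen in two dimensional random bond models [6].

To pass from these data to a bound state of the field theory, one must assume that the long distance behaviour is the same at $T=0$ and at $T>0$. This is the delicate point. At $T=0$ the influence on a given spin is either zero or one, so that all its powers coincide. At $T>0$ it takes intermediate values, and a small thermal loss repeated over the whole distance changes the mass. Moreover the moments are carried by exponentially rare samples, to which estimates of typical thermal fluctuations do not apply.

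The droplet picture [7] suggests that the same rare samples dominate all the moments. This can be checked by calculation on the chain [8] and on the Bethe lattice, where the correlation factorizes along a unique path. There Morone, Parisi and Ricci-Tersenghi [9] obtained decay rates that become independent of $k$ at $T=0$. In finite dimensions it is known that the second moment cannot decay more slowly than the first, which excludes a spin glass phase [10]. We know of no proof, for $d\ge2$, that this bound is approached.

In this paper we give such a proof, for every dimension and every real $k>0$. We take the infinite volume and long distance limits at positive temperature, and we bound the splitting of the masses explicitly. The idea is to integrate only over the fields that lie on one path joining the two points. This reduces the problem to the Gaussian volume of a convex polytope.

The Hamiltonian is $H=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j-\sum_i h_i\sigma_i$ on the $d$ dimensional cubic lattice. The $h_i$ are independent standard Gaussian variables, with density $g$. A bar denotes their average, and $\beta=1/T$. Constants called $C$ depend only on $d$.

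Let $G(x)=\langle\sigma_0\sigma_x\rangle-\langle\sigma_0\rangle\langle\sigma_x\rangle$, and let $\langle\cdot\rangle_\pm$ be the thermal average with $\sigma_0$ fixed to $\pm1$. Then

$$G(x)=\big(1-\langle\sigma_0\rangle^2\big)D(x),\qquad D(x)=\tfrac12\big(\langle\sigma_x\rangle_+-\langle\sigma_x\rangle_-\big)\in[0,1].\tag{1}$$

$D$ is the observable of [5], with the boundary plane replaced by one spin. We have $\langle\sigma_0\rangle=\tanh\beta(h_0+y)$ with $|y|\le 2dJ$, and neither $y$ nor $D$ depends on $h_0$. Integrating over $h_0$ shows that $\overline{G^k}/\overline{D^k}$ lies between two positive constants independent of $x$. Therefore $G$ and $D$ have the same masses

$$m(k)=\liminf_{r\to\infty}\,-\frac1r\log\overline{G(ra)^k},\tag{2}$$

where $a\neq0$ is any fixed lattice vector. Everything below also holds with $\limsup$. For $k\ge1$ the elementary bounds are $m(1)\le m(k)\le k\,m(1)$. The upper one is the perturbative value.

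We measure the distance from criticality on the ground states. Let $B$ be a cube of side $\ell$, and $\hat B$ the concentric cube of side $3\ell$. Let $\delta(\ell)$ be the probability that the ground states of $\hat B$ with plus and with minus boundary spins differ somewhere in $B$. From now on $\ell=\ell(J)$ is the smallest integer for which $\delta(\ell)\le\delta_0$, where $\delta_0$ is a small constant, depending only on $d$, fixed below.

This length is finite whenever the influence of the boundary on the ground state decays exponentially. In two dimensions this is the case for every $J$ [11,12]. In any dimension $\ell=1$ for small $J$, since a field $|h_i|>2dJ$ fixes its spin. In three dimensions $\ell$ is expected to be finite up to the critical coupling, where it diverges.

Our main result is the following. *There is a constant $C_0=C_0(d)$ with this property. Suppose that $\ell(J)<\infty$, that $k>0$, and that*

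$$\theta_k\equiv C_0\,\kappa\,T\,\ell^d\,\phi(k)\le1,\qquad \kappa=J+\frac1J,\qquad \phi(k)=\max\Big(\frac1k,\,1+\log k\Big).\tag{3}$$

*Then the infinite volume Gibbs state is almost surely unique, and for every $x$*

$$\Big|\log\overline{D(x)^k}-\log\overline{D(x)}\Big|\le\theta_k\log\frac{2}{\overline{D(x)}}.\tag{4}$$

*In particular $0<m(1)<\infty$ and*

$$\Big|\frac{m(k)}{m(1)}-1\Big|\le\theta_k.\tag{5}$$

We shall deduce (4) from an inequality that holds for every $J$, including the critical point and the ordered phase. It is valid on a torus, or in a finite box with any boundary conditions.

Take two independent copies $\sigma$ and $\tau$ in the same field, with $\sigma_0=+1$ and $\tau_0=-1$. Declare each bond with $\sigma_i=\sigma_j\ne\tau_i=\tau_j$ open, independently, with probability $p=1-e^{-4\beta J}$. We write $\mathbf P$ and $\mathbf E$ for the resulting probability and expectation in a given sample.

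Fix the set of sites where the copies agree, and the spins on it. On the other sites $\tau=-\sigma$, so the fields and the bonds to the agreeing sites cancel between the copies. What remains is an Ising model with coupling $2J$ and no field, and the open bonds are its Fortuin–Kasteleyn representation [13]. Hence

$$D(x)=\mathbf P(0\leftrightarrow x),\tag{6}$$

where $0\leftrightarrow x$ means that an open path joins the two points. This is a version of the disagreement representation of [12,14].

Let $\Pi$ be the shortest open path from $0$ to $x$, with ties broken by a fixed ordering, and let $|\Pi|$ be its number of bonds. *There is a constant $C_1\ge4d$ such that, if $\epsilon_k\equiv C_1\kappa T\phi(k)\le1$, then*

$$\begin{aligned}\overline{D(x)^k}&\ \ge\ \overline{\mathbf E\big[e^{-\epsilon_k|\Pi|};\,0\leftrightarrow x\big]}\qquad(k\ge1),\\ \overline{D(x)^k}&\ \le\ \overline{\mathbf E\big[e^{+\epsilon_k|\Pi|};\,0\leftrightarrow x\big]}\qquad(k\le1).\end{aligned}\tag{7}$$

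To prove this, consider a self-avoiding path $\pi$ of $n$ bonds from $0$ to $x$, and label its sites $0,1,\dots,n$. It is open with probability $p^nW_\pi$, where $W_\pi$ is the probability that $\sigma=+1$ and $\tau=-1$ on all of $\pi$. Let $r_\pi$ be the probability that $\Pi=\pi$, given that $\pi$ is open. This conditioning fixes the spins of both copies on $\pi$, so $r_\pi$ does not depend on $h_1,\dots,h_n$.

By (6), $D=\sum_\pi r_\pi p^nW_\pi$, and also $D\ge p^nW_\pi$ for each $\pi$. Writing $D^k=D\,D^{k-1}$, we obtain

$$D^k\ \ge\ \sum_\pi r_\pi\,(p^nW_\pi)^k\qquad(k\ge1),\tag{8}$$

and the opposite inequality for $k\le1$.

Now fix $\pi$ and all the fields outside it, and set $M_k=\int W_\pi^k\prod_{i=1}^n g(h_i)\,dh_i$. We claim that there is a number $V>0$, independent of $k$, such that

$$M_k\le e^{C\kappa Tn/k}\,V\quad(k\le1),\qquad M_k\ge e^{-C\kappa T(1+\log k)n}\,V\quad(k\ge1).\tag{9}$$

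In proving the claim we use only $4d\,\kappa T\phi(k)\le1$.

Both bounds apply at $k=1$, so they compare $M_k$ with $M_1$ up to a factor $e^{C\kappa T\phi(k)n}$. The powers of $p$ are harmless: since $T\le J$ and $k\le e^{\beta J}$, we have $|(k-1)\log p|\le2e^{-3\beta J}\le T/J$. Finally $\overline{r_\pi p^nM_1}=\overline{\mathbf P(\Pi=\pi)}$. Thus (7) follows by averaging (8), first over the fields of the path and then over the others. It remains to prove (9).

Sum over the spins outside $\pi$. A configuration $\omega=(\omega_0,\dots,\omega_n)$ of the path then has the effective energy

$$U(\omega)-J\sum_{i=1}^n\omega_{i-1}\omega_i-\sum_{i=0}^n h_i\omega_i ,$$

where $U$ collects all the bonds not in $\pi$ and the fields outside $\pi$. Reversing one spin changes $U$ by at most $2J$ for each such bond at that site.

Let $\vee$ and $\wedge$ denote the sitewise maximum and minimum. A ferromagnetic Gibbs weight $w$ satisfies $w(\omega\vee\omega')\,w(\omega\wedge\omega')\ge w(\omega)\,w(\omega')$, and this condition is preserved when some of the variables are summed over [15]. Hence $U(\omega)+U(\omega')\ge U(\omega\vee\omega')+U(\omega\wedge\omega')$.

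It is useful to let the coupling along the path take any value $t\ge0$. With $b(\omega)$ the number of broken bonds of $\pi$, and $h=(h_1,\dots,h_n)$, define

$$E_{t,h}(\omega)=\tfrac12\big[U(\omega)-U(\omega_0,\dots,\omega_0)\big]+t\,b(\omega)+\tfrac12\sum_{i=1}^nh_i(\omega_0-\omega_i).$$

This is half the energy of $\omega$, measured from the uniform configuration with the same $\omega_0$. Therefore

$$W_\pi=\frac1{Z_+Z_-},\qquad Z_\pm=\sum_{\omega:\ \omega_0=\pm1}e^{-2\beta E_{J,h}(\omega)}.$$

Let $b(\omega,\omega')$ count the bonds of $\pi$ that $\omega$ and $\omega'$ break in opposite senses. The property of $U$ gives

$$E_{t,h}(\omega)+E_{t,h}(\omega')\ge E_{t,h}(\omega\vee\omega')+E_{t,h}(\omega\wedge\omega')+2t\,b(\omega,\omega').\tag{10}$$

Let $v_i$ be the vector that adds $1$ to $h_i$ and, if $i>1$, subtracts $1$ from $h_{i-1}$. It acts on a single bond:

$$E_{t,h+yv_i}(\omega)=E_{t,h}(\omega)+\tfrac y2(\omega_{i-1}-\omega_i).\tag{11}$$

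Let $K_t$ be the convex set of the fields $h$ for which $E_{t,h}(\omega)\ge0$ for all $\omega$, and let $V_t$ be its Gaussian measure. The number $V$ in (9) will be $V_J$. A polytope of this kind is a generalized polymatroid. The greedy construction and the use of tight constraints below are standard for such polytopes [16], but we give the arguments in full.

Testing configurations with one reversed spin shows that, for $t\le2J$, $K_t$ lies in the cube $|h_i|\le4dJ$. In this cube $|(\log g)'|\le4dJ$. By (11),

$$h\in K_t,\quad|y_i|\le s\quad\Longrightarrow\quad h+\textstyle\sum_iy_iv_i\in K_{t+s}.\tag{12}$$

To any $h\in\mathbb R^n$ we associate a point $z\in K_t$, by choosing $z_n,z_{n-1},\dots,z_1$ in this order. Say that $\omega$ *starts at* $i$ if $i$ is the first site where $\omega_i\ne\omega_0$. In that case $E_{t,z}(\omega)$ involves only $z_i,\dots,z_n$.

Suppose that $z_{i+1},\dots,z_n$ have been chosen so that $E_{t,z}\ge0$ for the configurations that start beyond $i$. Those that start at $i$ impose lower bounds on $z_i$ if $\omega_0=+1$, and upper bounds if $\omega_0=-1$. Take one configuration of each kind. The sum of their energies does not depend on $z_i$. It is nonnegative by (10), because their maximum and minimum are uniform or start beyond $i$. So the bounds are compatible and define a nonempty interval. We take for $z_i$ the point of this interval nearest to $h_i$.

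In particular $K_0$ contains a point $z^*$. By (12), $K_J$ contains a parallelepiped of volume $(2J)^n$, so that $V\ge[2J\,g(4dJ)]^n>0$.

For $J/2\le t\le t'\le2J$, the contraction of centre $z^*$ and ratio $t/t'$ maps $K_{t'}$ into $K_t$, since $E_{t,h}$ is affine in $(t,h)$. It has Jacobian $(t/t')^n$, and it moves each coordinate by at most $8dJ(1-t/t')$. Consequently

$$V_{t'}\le e^{C\kappa(t'-t)n}\,V_t.\tag{13}$$

We can now prove the first bound in (9). Construct $z$ with $t=J$, and put $u=h-z$. Call $\omega$ *tight* if $E_{J,z}(\omega)=0$. By (10), the maximum and the minimum of two tight configurations are tight.

If $u_i\ne0$, then $z_i$ is an end point of its interval, and some tight configuration $\omega^{(i)}$ starts at $i$. Its spin at the origin is $+1$ if $u_i<0$, and $-1$ if $u_i>0$.

For each $i$ with $u_i<0$, take the maximum of $\omega^{(i)}$ and of all the $\omega^{(j)}$ with $j>i$ and $u_j>0$. This tight configuration equals $+1$ at the origin, $-1$ at $i$, and $+1$ wherever $u>0$. Let $\hat\omega$ be the minimum of all the configurations so obtained, or the all plus configuration if there are none. Then $\hat\omega$ is tight, equals $+1$ at the origin and where $u>0$, and equals $-1$ where $u<0$. Hence

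$$E_{J,h}(\hat\omega)=-\sum_{i:\,u_i<0}|u_i| .$$

Keeping only this term in $Z_+$, and arguing symmetrically for $Z_-$, we get

$$W_\pi\le e^{-2\beta\sum_i|u_i|}.\tag{14}$$

Put $\lambda=k\beta$, so that $\lambda\ge4dJ$ and $1/\lambda\le J$. Since $g(z_i+u_i)\le g(z_i)e^{4dJ|u_i|}$, (14) implies

$$M_k\le\int e^{-\lambda\sum_i|u_i|}\prod_ig(z_i)\,dh_i .$$

We change variables to

$$h'=z+\sum_i\rho(u_i)\,v_i,\qquad\rho(u)=\mathrm{sign}(u)\,\frac{1-e^{-\lambda|u|}}{\lambda}.$$

The coordinate $h'_i=z_i+\rho(u_i)-\rho(u_{i+1})$, with $u_{n+1}=0$, depends only on $h_i,\dots,h_n$. As a function of $h_i$ it is continuous and strictly increasing, with derivative $e^{-\lambda|u_i|}$, both inside and outside the interval. So the map is triangular and one to one, and its Jacobian is exactly $e^{-\lambda\sum_i|u_i|}$.

By (12) its image lies in $K_{J+1/\lambda}$, and $|h'_i-z_i|\le2/\lambda$. Therefore $M_k\le e^{8dJn/\lambda}\,V_{J+1/\lambda}$. Together with (13), this is the first bound in (9).

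For the second bound let $k\ge1$, $s=\frac T2\log k\le J/2$ and $t=J-s$. We restrict the integral $M_k$ to $K_t$, where

$$2\beta E_{J,h}(\omega)\ge b(\omega)\log k .$$

Consider the Gibbs measure with partition function $Z_+$. Let $P_{i,\alpha}$, with $\alpha=\pm1$, be the probability that $(\omega_{i-1},\omega_i)=(\alpha,-\alpha)$. These $2n$ events determine $\omega$, so the entropy is at most $\sum_{i,\alpha} S(P_{i,\alpha})$, where $S(P)=-P\log P-(1-P)\log(1-P)$. Since $\log Z_+$ is the entropy minus the mean of $2\beta E_{J,h}$, we have on $K_t$

$$\log Z_+\le\sum_{i,\alpha}F(P_{i,\alpha}),\qquad F(P)=\max\big(S(P)-P\log k,\ 0\big).\tag{15}$$

The same holds for $Z_-$.

We average each term of (15) along the lines $h+yv_i$. By (11), on such a line

$$P_{i,\alpha}=\frac{c_\alpha e^{-2\beta\alpha y}}{c_0+c_+e^{-2\beta y}+c_-e^{2\beta y}},$$

with nonnegative coefficients. Thus $P=P_{i,\alpha}$ is monotone in $y$, with $|dP/dy|\ge2\beta P(1-P)$, and

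$$\int F(P_{i,\alpha})\,dy\le\frac T2\int_0^1\frac{F(P)\,dP}{P(1-P)}\le\frac{9T}k.\tag{16}$$

For the last step there are two cases. If $k\le2e$, we use $F\le S$, for which the integral over $P$ equals $\pi^2/3$. If $k\ge2e$, we use $S(P)\le P\log(e/P)$. Then $F$ vanishes for $P\ge e/k$, and the integral over $P$ is at most $2e/k$.

Next we show that these lines cannot cut $K_t$ in short chords. For $h\in K_t$, the point $h+yv_i$ belongs to $K_t$ exactly when

$$-\min_\omega E_{t,h}(\omega)\ \le\ y\ \le\ \min_{\omega'}E_{t,h}(\omega').$$

Here $\omega$ runs over the configurations equal to $(+,-)$ on the $i$th bond, and $\omega'$ over those equal to $(-,+)$. By (10) the length of this chord is at least $2t\ge J$.

Along the chord the logarithm of the Gaussian weight has slope at most $8dJ$. The normalized weight therefore has a density in $y$ of at most $8dJ+2/J\le C\kappa$. By (15) and (16), the mean of $\log(Z_+Z_-)$ in the Gaussian measure conditioned on $K_t$ is at most $C\kappa Tn/k$.

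Jensen's inequality now gives $M_k\ge e^{-C\kappa Tn}\,V_t$, and (13) gives $V_t\ge e^{-C\kappa sn}\,V$. This completes the proof of (9), and hence of (7).

To obtain (4) we must control the length of $\Pi$. We use a standard block argument, of the kind used in [11,12]. Work on a large torus whose side is a multiple of $4\ell$, and divide it into blocks $B$ of side $\ell$. Let $\mu^\pm$ be the Gibbs measures of $\hat B$ with plus and minus boundary spins, and $\gamma^\pm$ the corresponding ground states.

By monotonicity in the boundary spins, two copies with arbitrary boundary conditions on $\hat B$ differ somewhere in $B$ with probability at most

$$q_B=\mathbf 1\big[\gamma^+\ne\gamma^-\text{ on }B\big]+2\mu^+(\sigma\ne\gamma^+)+2\mu^-(\sigma\ne\gamma^-).$$

The ground state is the most probable configuration. So $\mu^\pm(\sigma\neq\gamma^\pm)$ is at most the probability that two independent samples of $\mu^\pm$ differ, which is at most $\sum_{i\in\hat B}\frac12(1-\langle\sigma_i\rangle^2)$. Integration over $h_i$ bounds the average of each term by $g(0)T<T/2$. If $C_0$ is large enough, condition (3) gives

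$$\overline{q_B}\le\delta(\ell)+2T(3\ell)^d\le2\delta_0 .$$

Let $\mathcal C$ be the connected component of the origin in the set where $\sigma\ne\tau$. If $\mathcal C$ meets at least $N$ blocks, it meets all the blocks of some connected set of $N$ blocks containing that of the origin. There are at most $(2de)^N$ such sets.

In each set we discard the blocks, at most $3^d$, for which $0\in\hat B$. We sort the others by their coordinates modulo $4$. For $N\ge2\cdot3^d$, one class contains at least $N/(2\cdot4^d)$ blocks. Their cubes $\hat B$ are disjoint and not adjacent. By the Markov property they all contain a disagreement with probability at most $\prod q_B$, and these $q_B$ are independent random variables.

We fix $2\delta_0=(2de^2)^{-2\cdot4^d}$. The averaged probability that $\mathcal C$ meets at least $N$ blocks is then at most $e^{-N}$ for $N\ge2\cdot3^d$. Hence

$$\overline{\mathbf E\,e^{|\mathcal C|/R}}\le2,\qquad R=C\ell^d.\tag{17}$$

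Let $[\,\cdot\,]$ denote the joint average over the fields and the two copies, conditioned on $0\leftrightarrow x$, and let $X=e^{|\Pi|/R}$. Since $|\Pi|\le|\mathcal C|$, (6) and (17) give $[X]\le2/\overline D$. Choose $C_0$ so that $\theta\equiv\epsilon_kR\le\theta_k$. By (7) and Jensen's inequality,

$$1\ge\frac{\overline{D^k}}{\overline D}\ge[X^{-\theta}]\ge\Big(\frac2{\overline D}\Big)^{-\theta}\quad(k\ge1),\qquad 1\le\frac{\overline{D^k}}{\overline D}\le[X^{\theta}]\le\Big(\frac2{\overline D}\Big)^{\theta}\quad(k\le1).$$

This is (4), uniformly in the size of the torus.

The bound by products of the $q_B$ also applies to any two infinite volume Gibbs states, and it depends only on the fields. So, almost surely, two independent samples from any two Gibbs states have no infinite path of disagreement. By van den Berg's criterion [14] this implies that the Gibbs state is unique. The torus measures converge to it, and (4) passes to the limit by bounded convergence.

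Finally, (17) gives $\overline{D(x)}\le2e^{-|x|_1/R}$. Applying (9) to a shortest lattice path gives $\overline{D(x)}\ge c^{|x|_1}$, with $c>0$ depending only on $d$ and $J$. Thus $m(1)$ stays between two positive constants as $T\to0$, and (5) follows from (4).

The moments with $k<1$ tell us how strongly self-averaging is violated. Suppose that $\theta_1\le1/2$ and take $k=2\theta_1$. Then $\theta_k=1/2$, so $m(k)\ge m(1)/2$. By Markov's inequality and the Borel–Cantelli lemma, in almost every sample

$$\liminf_{r\to\infty}\,-\frac1r\log G(ra)\ \ge\ \frac{m(1)}{4\theta_1}.\tag{18}$$

The typical correlation length is therefore at most $4C_0\kappa T\ell^d$ times the average one.

The average itself comes from rare samples in which the correlation hardly decays. Let $\Delta=\frac14(\overline D/2)^{4\theta_1}$. Using (4) with $k=1/2$, we find $\overline{D\,\mathbf 1[D<\Delta]}\le\Delta^{1/2}\,\overline{D^{1/2}}\le\overline D/2$. It follows that

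$$\tfrac12\,\overline D\ \le\ \mathrm{Prob}(D\ge\Delta)\ \le\ \overline D/\Delta.\tag{19}$$

On the exponential scale, and for small $\theta_1$, $D$ thus behaves like a variable equal to one with probability $\overline D$ and to zero otherwise. This is the infinite volume counterpart of the two peaked histograms of [5].

The dependence on $T$ and $k$ in (7) is the correct one. For a system of two spins, $D=\frac12[\tanh\beta(h+J)-\tanh\beta(h-J)]$, and

$$\overline{D^k}=\int_{-J}^Jg(h)\,dh-T\,g(J)\,[\psi(k)-\psi(1)]+o(T),$$

where $\psi$ is the digamma function. It behaves like $-1/k$ at small $k$ and like $\log k$ at large $k$, as allowed by $\phi(k)$.

These results have a direct meaning in the replica field theory. The composite operators of [5] are products of $2k$ fields in distinct replicas. When the thermal averages are subtracted from the fields, their correlation is $\overline{G^{2k}}$. Perturbation theory assigns to it the mass $2k\,m(1)$ of $2k$ free particles. By (5) its mass is $m(1)\,(1+O(\theta_{2k}))$. In the sense of [5] the replicas form bound states, and as $T\to0$ the binding is the strongest that the inequality $m(2k)\ge m(1)$ permits.

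There is no threshold for this phenomenon, either in the coupling or in the dimension. It occurs for every $J$ in two dimensions, and for every $J$ with $\ell(J)<\infty$ in three or more. For the same reason, the existence of bound states at low temperature cannot by itself single out the dimensions in which dimensional reduction fails.

Let us state what we have not proved. The ratios $m(k)/m(1)$ tend to one along every approach to the zero temperature boundary of the clustering phase for which $T\ell^d\to0$. We have not shown that for $d\ge3$ this boundary coincides with the onset of ferromagnetism, nor that the common mass converges to the one computed directly at $T=0$. We also do not cover the approach to the critical line at fixed $T>0$, where (7) remains valid but $T|\Pi|$ is no longer small over a correlation length. On the Bethe lattice the decay rates do depend on $k$ along that line [9]. We therefore expect that a proof of the collapse there will need an input specific to low dimensions.

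---

[1] A. Aharony, Y. Imry and S.-k. Ma, Phys. Rev. Lett. **37**, 1364 (1976); G. Parisi and N. Sourlas, Phys. Rev. Lett. **43**, 744 (1979).

[2] J. Z. Imbrie, Commun. Math. Phys. **98**, 145 (1985); J. Bricmont and A. Kupiainen, Commun. Math. Phys. **116**, 539 (1988).

[3] E. Brézin and C. De Dominicis, Europhys. Lett. **44**, 13 (1998); Eur. Phys. J. B **19**, 467 (2001).

[4] M. Tissier and G. Tarjus, Phys. Rev. Lett. **107**, 041601 (2011); A. Kaviraj, S. Rychkov and E. Trevisani, Phys. Rev. Lett. **129**, 045701 (2022).

[5] G. Parisi and N. Sourlas, Phys. Rev. Lett. **89**, 257204 (2002), cond-mat/0207415.

[6] G. Parisi, M. Picco and N. Sourlas, Europhys. Lett. **66**, 465 (2004), cond-mat/0312715.

[7] A. J. Bray and M. A. Moore, J. Phys. C **18**, L927 (1985); D. S. Fisher, Phys. Rev. Lett. **56**, 416 (1986).

[8] D. S. Fisher, P. Le Doussal and C. Monthus, Phys. Rev. E **64**, 066107 (2001).

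[9] F. Morone, G. Parisi and F. Ricci-Tersenghi, Phys. Rev. B **89**, 214202 (2014), arXiv:1308.2037.

[10] F. Krzakala, F. Ricci-Tersenghi and L. Zdeborová, Phys. Rev. Lett. **104**, 207208 (2010); see also S. Chatterjee, Commun. Math. Phys. **337**, 93 (2015).

[11] J. Ding and J. Xia, Invent. Math. **224**, 999 (2021), arXiv:1905.05651.

[12] M. Aizenman, M. Harel and R. Peled, J. Stat. Phys. **180**, 304 (2020), arXiv:1907.06459.

[13] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[14] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993); see also S. Sheffield, *Random Surfaces*, Astérisque **304** (2005), Chapter 8.

[15] S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).

[16] A. Frank and É. Tardos, Math. Programming **42**, 489 (1988).
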